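# Weights and torsion in the cohomology of Harris–Taylor local systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer found torsion in the cohomology of certain Harris–Taylor local systems, using his complete description of the nearby cycles and of the rational cohomology. We obtain this torsion directly from the alternating sum computed by Harris and Taylor, by a weight argument. The proof works for all coefficient systems. It needs a divisibility condition, weaker than one which the original proof uses tacitly. The same alternating sum gives the accompanying automorphic congruences.

## Introduction

Consider a unitary Shimura variety of dimension $d-1$ of the kind studied by Harris and Taylor [HT]. Its special fibre at a place $v\nmid l$ has a Newton stratum of dimension $d-h$ for each $1\le h\le d$. This stratum carries local systems indexed by the discrete series of $GL_h(F_v)$, and [HT] computes the alternating sum of their cohomology. Boyer went on to determine the perverse sheaf of nearby cycles [B09] and every individual rational cohomology group [B10]. From these results he deduced in [B15] the existence of torsion. Our aim is to reach the torsion without [B09] and [B10]. Theorem 4.3.1 may be summarized as follows.

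*Let $\pi'$ be an integral cuspidal representation of $GL_{g'}(F_v)$ whose reduction modulo $l$ has its supercuspidal support in $GL_g(F_v)$, with $g<g'$. Write $h=r'g'=rg$, and suppose that $d$ has a divisor $k$ with $r<k\le d/g$. Then, for every coefficient system $\xi$ and every sufficiently small level, the cohomology of the local system attached to $\mathrm{St}_{r'}(\pi')$ has torsion, both with and without compact support.*

Proposition 4.5.1 of [B15] is printed under the sole assumption $h+g\le d$, that is, without asking that $k$ divide $d$. Its proof, however, starts from the non-vanishing of a rational cohomology group $s-r$ degrees above the middle, where $s=\lfloor d/g\rfloor$. By Lemma 3.2.1 and §3.3 of that paper, this group is non-zero only if some $\xi$-cohomological representation has a local component $\mathrm{Speh}_s(\pi)\times ?$ with $\pi$ of degree $g$. This forces $s\mid d$ and excludes regular $\xi$. In the sequel [B16], the existence of such a representation is an explicit hypothesis.

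Our theorem thus contains every case which the original argument reaches, and it removes that hypothesis. It gives the whole printed statement when $s\mid d$, in particular when $g\mid d$, and it covers further cases such as $d=9$, $g=r=2$. **When $d$ has no divisor in $(r,d/g]$, for example when $d=7$ and $g=r=2$, we do not prove the printed statement, and we know of no proof.**

The argument is short. The local system of $\pi'$ is congruent to that of a cuspidal $\pi$ of degree $g$, so their integral cohomologies stop in the same degree. We must show that their rational cohomologies do not. After a Hecke localization, an induction on the strata shows that the groups lying at least $k-r$ degrees above the middle are pure. They therefore cannot cancel in the alternating sum, where the weight $k-r$ occurs for $\pi$ and no weight $\ge k-r$ occurs for $\pi'$.

For congruences, Proposition 4.2.1 contains the statement displayed in the introduction of [B15], with the unramified twist made explicit.

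**Proposition.** — *Let $\pi'$ be an integral cuspidal representation of $GL_d(F_v)$ whose reduction has supercuspidal support a segment of length $s$ on the reduction of a cuspidal $\pi$. Every $\xi$-cohomological $\Pi$ with $\Pi_v\simeq\mathrm{St}_s(\pi)$ or $\mathrm{Speh}_s(\pi)$ is congruent to a $\xi$-cohomological $\Pi'$ such that $\Pi'_v$ is an unramified twist of $\pi'$.*

The comparison of top degrees in §4.3 and the auxiliary place in §4.2 are Boyer's ideas [B15]. Changing $\xi$ by shrinking the level at $l$ is a standard device, used for these varieties in [B17]. Purity serves to separate degrees in [B09], [B10] and [TY]. Lemma 3.1.1 is modelled on [HT, §IV.2] and is a weak form of results of [B09], proved here directly. The construction of cohomology from Speh representations goes back to Clozel [C]. Our contribution is the induction of §3.3, which never needs to know which local systems appear at the boundary.

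## 1. Reminders on representations

Let $F_v$ be a $p$-adic field with integers $\mathcal O_v$ and residue field $\kappa$, and let $l\ne p$. We fix $\bar{\mathbb Q}_l\simeq\mathbb C$.

### 1.1. Representations of $GL_n(F_v)$ and reduction modulo $l$

Cuspidal representations are irreducible, and $\deg\pi=n$ if $\pi$ is a representation of $GL_n(F_v)$. We write $\times$ for normalized induction, $\pi\chi$ for the twist by $\chi\circ\det$, and $\pi\{c\}$ for $\pi|\cdot|^c$. For $\pi$ cuspidal, $\mathrm{St}_t(\pi)$ and $\mathrm{Speh}_t(\pi)$ are the irreducible quotient and subrepresentation of $\pi\{\frac{1-t}2\}\times\dots\times\pi\{\frac{t-1}2\}$. An *inertial class* is an orbit under unramified twists.

**1.1.1. Proposition** ([V96, III.5.10], [V98, III.5.14], [V01, 1.6]). — *Every supercuspidal $\bar{\mathbb F}_l$-representation has a cuspidal lift. The reduction of an integral cuspidal $\pi$ has supercuspidal support consisting of $\mu(\pi)$ unramified twists of a single $\varrho$. The semisimple local Langlands correspondence is compatible with reduction modulo $l$.*

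We then say that $\pi$ *lies over* $\varrho$; thus $\deg\pi=\mu(\pi)\deg\varrho$. The *support modulo $l$* of a representation with integral cuspidal support is the union, with multiplicities, of the supercuspidal supports of the reductions of its terms.

**1.1.2. Lemma.** — *Let $\Pi_v$ be irreducible and unitary, and let $\pi$ be a unitary cuspidal. Suppose that the cuspidal support of $\Pi_v$ has $N$ terms in the inertial class of $\pi$, one of them being $\pi\chi$ with $|\chi|=|\cdot|^x$. Then $2x+1\le N$.*

*Proof.* By Tadić's classification [T], $\Pi_v$ is a product of representations $u=\mathrm{Speh}_a(\mathrm{St}_b(\pi_1))$ with $\pi_1$ unitary cuspidal, and of representations $u\{\alpha\}\times u\{-\alpha\}$ with $0<\alpha<\frac12$. The first kind has $ab$ terms and satisfies $2x+1\le a+b-1\le ab$. The second has $2ab$ terms and satisfies $2x+1<a+b\le2ab$. ∎

### 1.2. Representations of $D_h^\times$

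Let $D_h$ be the division algebra of invariant $1/h$ over $F_v$, and $\mathcal D_h$ its maximal order. For $h=t\deg\pi$, put $\pi[t]_D=\mathrm{JL}^{-1}(\mathrm{St}_t(\pi))^\vee$. Every irreducible representation of $D_h^\times$ has this form. An unramified twist does not change the restriction to $\mathcal D_h^\times$, so we may assume that $\pi$ has central character of finite order. Then $\pi[t]_D$ has finite image.

**1.2.1. Proposition** (Dat [Da, 1.2.4 and 2.3.3]). — *Let $\pi$ lift the supercuspidal $\varrho$, let $\pi'$ lie over $\varrho$, and put $r=r'\mu(\pi')$. The reduction $\bar\tau$ of $\pi[r]_D$ is irreducible. The reduction of $\pi'[r']_D$ has $\mu(\pi')$ Jordan–Hölder factors, all unramified twists of $\bar\tau$.*

### 1.3. Cohomological automorphic representations of $G(\mathbb A)$

Let $F=F^+E$ be a CM field, with $E$ imaginary quadratic. Let $B/F$ be a division algebra of dimension $d^2$ which is split or a division algebra at each place. Let $G/\mathbb Q$ be the similitude group of [HT, §I.7], of signature $(1,d-1),(0,d),\dots,(0,d)$ and quasi-split at the primes not split in $E$. A *split place* is a place of $F$ at which $B$ splits, above a prime split in $E$. We fix such a place $v\mid p$.

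For $\xi$ an irreducible algebraic representation of $G$, a $\xi$-cohomological $\Pi$ will always be automorphic. Its component $\Pi_v$ is unitary. Twisting by a Dirichlet character of the similitude factor, we may and do assume that the similitude component of $\Pi_p$ is unramified. Two representations are *congruent* if their Hecke eigenvalues agree modulo $l$ at almost all primes. We use the following standard facts.

- **(a)** $\Pi$ has a base change to a discrete representation of $GL_d(\mathbb A_F)$, with the same components at split places, and $\Pi^{\infty,p}$ determines $\Pi_p$. If $\Pi$ is generic at one split place, it is generic at all of them, and $\Pi^\infty$ occurs in the cohomology only in degree $d-1$. See [HT, VI.1.1, VI.2.1–2] and [TY, Lemmas 2.1–2.2].
- **(b)** The multiplicity $n_\xi(\Pi)$ of $\Pi^\infty$ in the alternating sum of the cohomology of the Shimura variety is non-zero [K, Theorem 1].
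- **(c)** There is a Galois representation $\rho_\Pi$ whose semisimplified restriction at each split place $z\nmid l$ corresponds to $\Pi_z^\vee\{\frac{1-d}2\}$. This is [HT, VII.1.9], applied to a twist of the cuspidal support of the base change.
- **(d)** A discrete, conjugate self-dual, cohomological representation of $GL_d(\mathbb A_F)$ is the base change of a cohomological $\Pi$, provided that its components at the ramified places of $B$ are $\mathrm{St}_t$ or $\mathrm{Speh}_t$ of a cuspidal. See [HT, VI.1.1, VI.2.9–10] and [C].

By (c), Chebotarev's theorem and 1.1.1, *congruent representations have the same support modulo $l$ at $v$.*

**1.3.1. Lemma.** — *Let $d=ke$. Let $\pi_1,\dots,\pi_n$ be cuspidals in distinct inertial classes, of total degree $e$. For some $\xi_0$ there is a $\xi_0$-cohomological $\Pi_0$ with*
$$\Pi_{0,v}\simeq\mathrm{Speh}_k(\pi_1')\times\dots\times\mathrm{Speh}_k(\pi_n'),$$
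*where $\pi_i'$ is a unitary unramified twist of $\pi_i$.*

*Proof.* Let $\eta$ be the $(k-1)(e-1)$-th power of a unitary Hecke character of $F$ which extends the quadratic character of $F/F^+$. Take a totally definite unitary similitude group in $e$ variables. Choose a highest weight whose consecutive entries differ by at least $k$. At $v$, choose a type [BK] for the inertial class of $(\pi_1\times\dots\times\pi_n)\eta_v^{-1}$. At the ramified places of $B$, choose cuspidal types.

If the level at an auxiliary prime is small, all arithmetic stabilizers are trivial. The space of automorphic forms with this weight and these types is then non-zero. Base change [S] one of its constituents and twist by $\eta$. We obtain a conjugate self-dual representation $\theta$ of $GL_e(\mathbb A_F)$. It is cuspidal at the ramified places of $B$, hence cuspidal, and $\theta_v\simeq\pi_1'\times\dots\times\pi_n'$. The $\pi_i'$ are unitary because $\theta_v$ is unitary and their inertial classes are distinct.

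The choice of $\eta$ makes the infinitesimal character of the discrete representation $\mathrm{Speh}_k(\theta)$ integral, and the choice of weight makes it regular. Its archimedean components are induced from unitary characters of $GL_k(\mathbb C)^e$, so they are cohomological [VZ]. Now apply (d). ∎

## 2. Reminders on Harris–Taylor local systems

### 2.1. Newton strata and Igusa sheaves

Let $I=U^p(m)$ be one of the levels of [HT, §III.4], with exponent $m_1$ at $v$. Let $X/\bar\kappa$ be the special fibre at the level obtained by replacing $m_1$ with $0$. It is smooth and projective, and it carries a one-dimensional Barsotti–Tate $\mathcal O_v$-module $\mathcal G$ of height $d$. The stratum $Y_a$ on which $\mathcal G^0$ has height $a$ is smooth of dimension $d-a$, and $\bigcup_{b\ge a}Y_b$ is closed.

All geometric fibres of $\mathcal G$ on $Y_a$ are isomorphic to a single $\Sigma_a$, with automorphism group
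$$\Gamma_a=\mathcal D_a^\times\times GL_{d-a}(\mathcal O_v).$$
Over the perfection of $Y_a$, the isomorphisms $\Sigma_a\simeq\mathcal G$ form the Igusa $\Gamma_a$-torsor [HT, §IV.1]. Each smooth finite-dimensional representation $\sigma$ of $\Gamma_a$ thus gives a local system $\mathcal F_\sigma$. Let $\mathcal L_\xi$ be the local system on $X$ attached to $\xi$; it is pure of some weight $w(\xi)$. Put
$$H^i_\xi(a,\sigma)=H_c^{i+d-a}(Y_a,\mathcal F_\sigma\otimes\mathcal L_\xi).$$

Let $R$ be the regular representation of $GL_{d-a}(\mathcal O_v/v^{m_1})$. Up to universal homeomorphism, the stratum of level $I$ is a disjoint union of copies of the corresponding cover of $Y_a$. So if $\mathcal F$ is the Harris–Taylor local system of level $I$ attached to $\tau=\pi[t]_D$ and $\xi$, the degree $i$ cohomology of $j_!\mathcal F[d-a]$ is a finite sum of copies of $H^i_\xi(a,\tau\boxtimes R)$. The same holds for lattices.

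The sheaf $\mathcal F_{\tau\boxtimes R}$ is defined over $\kappa$ and has finite monodromy. We normalize Frobenius weights by subtracting $d-a+w(\xi)$. By Deligne's theorem [De], $H^i_\xi(a,\tau\boxtimes R)$ then has weights $\le i$.

The spherical Hecke algebra $\mathbb T$ acts on all these groups. It is taken outside a finite set of primes containing $p$, $l$ and the primes at which $G$ or $I$ ramifies.

### 2.2. The alternating sum

Let $a=t\deg\pi$, where $\pi$ has central character of finite order. Let $P$ be the standard parabolic with Levi $GL_a\times GL_{d-a}$. For an irreducible $\Pi_v$, write its normalized Jacquet module along $P^{op}$ as $\sum\alpha\otimes\beta$, and set
$$\mathrm{red}_{\pi,t}(\Pi_v)=\sum_{\alpha\otimes\beta}\ \sum_{\chi\text{ unramified}}\epsilon(\alpha,\chi)\,\beta_\chi .$$

Here $\epsilon(\alpha,\chi)$ is the trace of $\alpha$ on a pseudo-coefficient of $\mathrm{St}_t(\pi\chi)$. For irreducible $\alpha$ it is $\pm1$ if $\alpha$ has the cuspidal support of $\mathrm{St}_t(\pi\chi)$, and $0$ otherwise. It vanishes on properly induced representations. The symbol $\beta_\chi$ denotes an unramified twist of $\beta$, with an action of Frobenius of normalized weight $2c$, where $|\chi|=|\cdot|^c$.

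**2.2.1. Theorem** ([HT, V.5.4], with the Frobenius action of [HT, §§IV.1–2]). — *In the limit over $I$, and up to a non-zero constant factor,*
$$\sum_i(-1)^i\big[H^i_\xi(a,\pi[t]_D\boxtimes R)\big]=\sum_{\Pi^\infty}n_\xi(\Pi)\,[\Pi^{\infty,v}]\otimes\mathrm{red}_{\pi,t}(\Pi_v),$$
*where the sum is over the finite parts of $\xi$-cohomological representations.*

*Remark:* as a check on the normalization, the trivial representation has $2c=d-a$, the weight of the top-degree class.

## 3. Complements on the cohomology

### 3.1. Restriction to the boundary

**3.1.1. Lemma.** — *Let $\sigma$ be a smooth finite-dimensional $\bar{\mathbb Q}_l$-representation of $\Gamma_a$, and let $\mathcal P$ be the intermediate extension of $\mathcal F_\sigma[d-a]$. For $b>a$, every cohomology sheaf of $\mathcal P|_{Y_b}$ is isomorphic to some $\mathcal F_V$, with $V$ a smooth representation of $\Gamma_b$, compatibly with the Hecke correspondences prime to $p$.*

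*Proof.* Let $j_b$ be the inclusion of $Y_a\cup\dots\cup Y_{b-1}$ into $Y_a\cup\dots\cup Y_b$. Put
$$Q_a=\mathcal F_\sigma[d-a],\qquad Q_b=\tau_{<b-d}\,Rj_{b*}Q_{b-1}.$$
It suffices to prove the assertion for each cohomology sheaf $\mathcal H$ of $(Rj_{b*}Q_{b-1})|_{Y_b}$. Indeed these sheaves are then lisse, so $Q_d=\mathcal P$ by [BBD, 2.1.11].

The strata, the torsors and the $Q_b$ are built from $\mathcal G$ alone. They make sense on any excellent $\bar\kappa$-scheme carrying such a module. They are constructible, and their formation commutes with regular base change [ILO, XIII and XIV.2.5.3].

Apply the construction to $\operatorname{Spec}A$, where $A\simeq\bar\kappa[[t_1,\dots,t_{d-1}]]$ is the universal deformation ring of $\Sigma_b$ in characteristic $p$. Let $V$ be the stalk, at the closed point, of the sheaf corresponding to $\mathcal H$. The group $\Gamma_b$ acts on $V$, and the same construction with integral coefficients gives a stable lattice. Now $\Gamma_b$ has a finitely generated open pro-$p$ subgroup, so its subgroups of finite index are open by a theorem of Serre. The action on $V$ is therefore continuous, and hence smooth since $l\neq p$.

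Let $\Omega\supset\bar\kappa$ be algebraically closed, let $x\in Y_b(\Omega)$, and choose $\phi:\Sigma_b\otimes\Omega\simeq\mathcal G_x$. By the Serre–Tate theorem, $\phi$ identifies the completed local ring of $X_\Omega$ at $x$ with $A\hat\otimes\Omega$. The two maps
$$X\longleftarrow\operatorname{Spec}(A\hat\otimes\Omega)\longrightarrow\operatorname{Spec}A$$
are regular, and the two pulled-back Barsotti–Tate modules are identified. This has two consequences.

- Take $\Omega=\bar\kappa$. The pullback of $\mathcal H$ to the completion of $Y_b$ at a closed point does not depend on the point. As $\mathcal H$ is lisse on a dense open set, it is lisse everywhere.
- We get isomorphisms $\mathcal H_x\simeq V$ which are $\Gamma_b$-equivariant in $\phi$, functorial in $\Omega$, and compatible with étale maps preserving $\mathcal G$. At a geometric generic point, they define a Galois-equivariant isomorphism $\mathcal H_x\simeq(\mathcal F_V)_x$.

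Since $Y_b$ is smooth, these generic isomorphisms extend uniquely to $\mathcal H\simeq\mathcal F_V$. The Hecke correspondences prime to $p$ are étale and preserve $\mathcal G$, so they respect this isomorphism. ∎

### 3.2. Weights in the alternating sum

Fix a supercuspidal $\varrho$ of degree $g$, a cuspidal lift $\pi$, and a divisor $k$ of $d$ with $kg\le d$. Choose $d/k-g$ characters $\chi_i$ of finite order such that $\varrho,\bar\chi_1,\bar\chi_2,\dots$ lie in distinct inertial classes. This is possible because the principal units have infinitely many characters.

Lemma 1.3.1, applied to $\pi,\chi_1,\chi_2,\dots$, gives $\xi_0$ and $\Pi_0$. *The support modulo $l$ of $\Pi_{0,v}$ has exactly $k$ terms in each inertial class it meets, and these terms have degree at most $g$.* Take $I$ small enough that $\Pi_0$ has invariants, and let $\mathfrak m\subset\mathbb T$ be the maximal ideal defined by $\Pi_0$.

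**3.2.1. Lemma.** — *Let $\xi$ be arbitrary, let $\pi'$ be cuspidal, and put $a=t\deg\pi'$. Every weight $w$ occurring in $\sum_i(-1)^i[H^i_\xi(a,\pi'[t]_D\boxtimes R)_{\mathfrak m}]$ satisfies $w\le k-a/g$. The inequality is strict if $\mu(\pi')>1$ and $a<kg$.*

*Proof.* By 2.2.1 there is a $\Pi$ congruent to $\Pi_0$ such that the cuspidal support of $\Pi_v$ contains that of $\mathrm{St}_t(\pi'\chi)$, with $|\chi|=|\cdot|^{w/2}$. Suppose that this support has $N$ terms in the inertial class of $\pi'$. Then $N\ge t$, and Lemma 1.1.2 with $x=(w+t-1)/2$ gives $w\le N-t$.

Put $\mu=\mu(\pi')$. The representations $\Pi_v$ and $\Pi_{0,v}$ have the same support modulo $l$. Hence $N\mu\le k$ and $\deg\pi'\le\mu g$. It follows that
$$0\le N-t\le\frac{k-t\mu}{\mu}\le\frac{k-a/g}{\mu},$$
which proves both assertions. ∎

**3.2.2. Lemma.** — *Let $1\le r\le k$. If $I$ is sufficiently small, then $H^i_{\xi_0}(rg,\pi[r]_D\boxtimes R)_{\mathfrak m}\ne0$ for some $i\ge k-r$.*

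*Proof.* By 1.3(a) and (b), the $\Pi_0^{\infty,p}$-part of 2.2.1 is given by a non-zero multiple of $\mathrm{red}_{\pi,r}(\Pi_{0,v})$. Let $\pi_0$ be the unitary twist of $\pi$ occurring in $\Pi_{0,v}$. By the geometric lemma and [Z, §3], the only terms $\alpha\otimes\beta$ with $\alpha$ supported in the inertial class of $\pi$ have
$$\alpha=\mathrm{Speh}_r(\pi_0)\{\tfrac{k-r}2\},$$
and such a term occurs. So $\mathrm{red}_{\pi,r}(\Pi_{0,v})$ is non-zero of weight $k-r$. This weight occurs in the cohomology at every sufficiently small level. By Deligne's bound, it does so in a degree $i\ge k-r$. ∎

### 3.3. Vanishing of the rational cohomology

**3.3.1. Proposition.** — *Let $\xi$ be arbitrary.*

1. *For every $a$ and every $\bar{\mathbb Q}_l$-representation $\sigma$ of $\Gamma_a$ as above, $H^i_\xi(a,\sigma)_{\mathfrak m}=0$ for $i>k-a/g$.*
2. *If $\sigma=\pi'[t]_D\boxtimes R$ with $\mu(\pi')>1$ and $a<kg$, the same holds for $i\ge k-a/g$.*

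*Proof.* We argue by descending induction on $a$. Every irreducible $\sigma$ is a summand of some $\pi'[t]_D\boxtimes R$, for $m_1$ large, so we may assume that $\sigma$ has this form. Let $\mathcal P$ be the intermediate extension of $\mathcal F_\sigma[d-a]$, and put $Z=\bigcup_{b>a}Y_b$.

On $Y_b$, with $b>a$, the cohomology sheaves of $\mathcal P$ lie in degrees $\le b-d-1$. By Lemma 3.1.1 they have the form $\mathcal F_V$. The induction hypothesis therefore places $R\Gamma_c(Y_b,\mathcal P\otimes\mathcal L_\xi)_{\mathfrak m}$ in degrees $\le k-b/g-1$. Hence
$$H^i(Z,\mathcal P\otimes\mathcal L_\xi)_{\mathfrak m}=0\qquad\text{for }i\ge k-a/g-1.$$
The excision sequence now gives
$$H^i_\xi(a,\sigma)_{\mathfrak m}\simeq H^i(Y_a\cup Z,\mathcal P\otimes\mathcal L_\xi)_{\mathfrak m}\qquad\text{for }i\ge k-a/g.$$
Since $Y_a\cup Z$ is projective, the right-hand side is pure of weight $i$ [BBD, 5.1.14 and 5.3.2].

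Fix $i\ge k-a/g$. The groups of degree less than $i$ have weights less than $i$, and those of degree $n>i$ are pure of weight $n$. So the weight $i$ part of the alternating sum is exactly $(-1)^i[H^i_\xi(a,\sigma)_{\mathfrak m}]$. Both assertions now follow from Lemma 3.2.1. ∎

## 4. Congruences and torsion

### 4.1. Changing the cuspidal representation

Let $\mathcal O$ be the ring of integers of a large finite extension of $\mathbb Q_l$, with uniformizer $\lambda$. Extension of scalars to $\bar{\mathbb Z}_l$ preserves torsion. We use integral structures on $\mathcal L_\xi$ and $R$.

Let $\pi'$ lie over $\varrho$, let $h=r'\deg\pi'=rg$, and let $\Lambda'\subset\pi'[r']_D$ be a $D_h^\times$-stable lattice. Proposition 1.2.1 gives the following, compatibly with the Hecke correspondences prime to $p$:

$$\mathcal F_{\Lambda'\boxtimes R}/\lambda\ \text{ is a successive extension of }\mu(\pi')\text{ copies of }\ \mathcal F_{\bar\tau\boxtimes R}.\tag{4.1.1}$$

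### 4.2. Automorphic congruences

This subsection is independent of §3 and is not used in §4.3. Say that $\Pi$ has *type $(\pi,t)$* if $\Pi_v$ is generic and, written as a product of generalized Steinberg representations, has a factor $\mathrm{St}_{t'}(\pi\chi)$ with $t'\ge t$ and $\chi$ unramified.

**4.2.1. Proposition.** — *Let $\pi_1$ and $\pi_2$ lie over $\varrho$, and let $h=t_1\deg\pi_1=t_2\deg\pi_2\le d$. Every $\xi$-cohomological $\Pi_1$ of type $(\pi_1,t_1)$ is congruent to a $\xi$-cohomological $\Pi_2$ of type $(\pi_2,t_2)$. If $\deg\pi_2=d$, the conclusion also holds when $\Pi_{1,v}$ is an unramified twist of $\mathrm{Speh}_{t_1}(\pi_1)$.*

*Proof.* Choose a split place $z\nmid lp$ at which $\Pi_1$ is unramified. Let $\psi$ be the inflation, to the pro-unipotent Iwahori subgroup at $z$, of a generic character of the unipotent group over the residue field. An irreducible representation containing $\psi$ is generic, and a generic unramified one contains $\psi$ [P]. Taking $\psi$-parts is exact over $\mathcal O$.

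Let $\mathfrak n$ be the maximal ideal of $\Pi_1$. At a small level, let $e_j$ be the Euler characteristic of the $\psi$-part of $H^*_\xi(h,\pi_j[t_j]_D\boxtimes R)_{\mathfrak n}$. It can be computed modulo $\lambda$, so (4.1.1) gives
$$e_1/\mu(\pi_1)=e_2/\mu(\pi_2).$$

By 1.3(a), the $\Pi$ contributing to $e_j$ in 2.2.1 are generic at $v$, and their $n_\xi(\Pi)$ all have the same sign. For generic $\Pi_v$, the geometric lemma and [Z, §9] write the Jacquet module as a sum of terms $\alpha\otimes\beta$ with $\alpha$ a product of generalized Steinberg representations. Only those with a single factor have non-zero trace. So $\mathrm{red}_{\pi_j,t_j}(\Pi_v)$ is effective, and it is non-zero exactly when $\Pi$ has type $(\pi_j,t_j)$. Thus $e_1\ne0$, hence $e_2\ne0$, which produces $\Pi_2$.

For the last assertion, omit $\psi$. The stratum $Y_d$ is finite, so $e_j$ is the dimension of an $H^0$. By 2.2.1 and 1.3(a), (b), we have $e_1\neq0$. Any $\Pi_2$ contributing to $e_2$ has an unramified twist of $\pi_2$ as its component at $v$. ∎

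*Remark:* Proposition 4.3.1 of [B15] asks for a factor of length exactly $t_2$. This is automatic if $h+\deg\pi_2>d$, but it fails in general. Take $d=3$, $F=E$, $l\ge5$, $p\equiv-1\pmod l$, and $B$ ramified above a single prime $x$. Take an elliptic curve over $\mathbb Q$ with multiplicative reduction at $p$ and $x$, with surjective mod $l$ representation, and with $l\nmid v_p(j)$. Its symmetric square descends to a $\Pi$ of type $(1,3)$. The representation $\bar\rho_\Pi$ is irreducible, and inertia at $v$ acts on it through a regular unipotent element.

By 4.2.1, $\Pi$ is congruent to a $\Pi'$ with $\Pi'_v\simeq\pi'\times\chi$, where $\pi'$ is cuspidal of degree $2$ and lies over the trivial character. Suppose that $\Pi'$ were congruent to a representation with component $\mathrm{St}_2(\chi_1)\times\chi_2$, with $\chi_1$ unramified. Then $\chi_2$ would be unramified too, since $l\nmid p-1$. By [TY], every element $\gamma$ of inertia would satisfy $(\gamma-1)^2=0$ on $\bar\rho_\Pi$, a contradiction.

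### 4.3. Torsion in the cohomology of Harris–Taylor local systems

**4.3.1. Theorem.** — *Let $\pi'$ lie over a supercuspidal $\varrho$ of degree $g$, with $\mu(\pi')>1$. Let $h=r'\deg\pi'=rg$, and suppose that $d$ has a divisor $k$ with $r<k\le d/g$. Let $\xi$ be arbitrary, and let $\mathcal F$ be the Harris–Taylor local system attached to $\xi$ and to any stable lattice $\Lambda'\subset\pi'[r']_D$. At every sufficiently small level, the cohomology of $j_!\mathcal F[d-h]$ has torsion in some degree $\ge k-r$, and that of $j_*\mathcal F[d-h]$ has torsion in some degree $\le1-(k-r)$.*

*Proof.* Take $\pi$, $\xi_0$ and $\mathfrak m$ as in §3.2, and a stable lattice $\Lambda\subset\pi[r]_D$. For a Hecke-equivariant sheaf $\mathcal E$ on $Y_h$, let $\mathrm{top}(\mathcal E)$ be the largest $i$ such that $H_c^{i+d-h}(Y_h,\mathcal E)_{\mathfrak m}\ne0$. The long exact sequences give two properties.

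- If $\mathcal E$ is a lisse torsion-free $\mathcal O$-sheaf, then $\mathrm{top}(\mathcal E)=\mathrm{top}(\mathcal E/\lambda)$, by Nakayama's lemma.
- A successive extension of copies of $\mathcal E$ has the same top degree as $\mathcal E$.

Shrink the level so that Lemma 3.2.2 applies and so that its component at $l$ acts trivially on the reductions of $\xi$ and $\xi_0$. Then $\mathcal L_\xi/\lambda$ and $\mathcal L_{\xi_0}/\lambda$ are constant, compatibly with $\mathbb T$. Applying (4.1.1) to $\pi'$ and to $\pi$, we obtain
$$i_0:=\mathrm{top}(\mathcal F_{\Lambda'\boxtimes R}\otimes\mathcal L_\xi)=\mathrm{top}(\mathcal F_{\bar\tau\boxtimes R})=\mathrm{top}(\mathcal F_{\Lambda\boxtimes R}\otimes\mathcal L_{\xi_0}).$$
Lemma 3.2.2 gives $i_0\ge k-r$. The module $H^{i_0}_\xi(h,\Lambda'\boxtimes R)_{\mathfrak m}$ is non-zero by definition of $i_0$, and it vanishes after inverting $l$ by Proposition 3.3.1(2). It is therefore a non-zero torsion direct summand of the cohomology of $j_!\mathcal F[d-h]$.

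The dual of $\mathcal F$ is attached to $\pi'^\vee$ and $\xi^\vee$, which satisfy the same hypotheses. So its compactly supported cohomology has torsion in some normalized degree $i_1\ge k-r$. By Poincaré duality, the cohomology of $j_*\mathcal F[d-h]$ has torsion in degree $1-i_1$. ∎
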